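# Energy-levels crossing in the radial Dirac equation with general fields: a Bertrand theorem and the quasi-parity rule

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study level crossings in the (3+1)-dimensional radial Dirac equation with analytic vector, scalar (position-dependent mass) and magnetic (tensor) fields, without assuming exact solvability. We give a necessary and sufficient condition for levels of opposite quasi-parity to cross. The main result is a spectral Bertrand theorem. Under stated growth conditions, if the levels of two partial waves keep coinciding while the coupling $a/r$ is varied, then the vector and scalar fields are equally mixed and exactly Coulombic or exactly harmonic. In the supersymmetric case, the persistent crossing of one level already forces the Dirac oscillator.

## 1 Introduction

Most of what is known about degeneracy in relativistic quantum mechanics comes from exactly solvable models. A closed formula for the spectrum shows which levels cross. It does not show whether the crossing is peculiar to the model. In classical mechanics the corresponding question is settled by Bertrand's theorem [1].

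Mustafa [2] found two kinds of crossing in the radial Dirac equation with position-dependent mass. The first joins different partial waves. It occurs in the equally mixed Coulomb and oscillator models, independently of the coupling $a/r$, and in the Dirac oscillator. The second joins levels of opposite quasi-parity, a notion due to Znojil [3]. It occurs in two supersymmetric toy models, under conditions that differ between the two.

The list of solvable models has since grown, most recently through the work of Mendrot, de Castro and Alberto [4]. Zero-energy crossings have been proved for the Coulomb problem with an anomalous magnetic moment [5]. The converse statements known to us start from an assumed form of a conserved operator, a factorization or a solution. This is so for the Dirac equation [6,7] and for the Schrödinger equation [8]. Level-ordering theorems exclude degeneracy under sign conditions on derivatives of the potential [9]. Gobin, Grébert, Helffer and Nicoleau [10] recover a potential on a ball from the spectra of several partial waves, but they require the values of the levels. Here we assume only that certain levels coincide.

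We show that the two kinds of crossing in [2] behave in opposite ways. Quasi-parity crossings occur for general fields (Theorem 1). Persistent crossings between partial waves occur, in the classes specified below, only for the three models of [2] (Theorems 2 and 3).

Several tools are borrowed. The residue relation (7) is the Mandelstam symmetry of Regge theory [11], and related level coincidences appear in [12]. The reconstruction of fields from residues follows Gasymov and Pastur–Tkachenko [13]. The exclusion of poles is modelled on Duistermaat and Grünbaum [14]. Abel inversion is a known route to the classical theorem [15]. The new step is to show that crossings force the residues to decay faster than any exponential, which makes the fields polynomial.

Section 2 sets up the equation. Section 3 treats quasi-parity, section 4 proves the Bertrand theorem, and section 5 treats the supersymmetric case. Section 6 concludes.

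## 2 Radial Dirac equation and its solutions at the origin

Let $V$ be the vector field, $m+M$ the mass including the scalar field, and $a/r+A(r)$ the magnetic interaction. Throughout, **$rV$, $rM$ and $A$ are real and analytic on $[0,\infty)$**. Put
$$k=\kappa+a,\qquad \tilde A=\frac kr+A,\qquad \Sigma=V+m+M,\qquad \Delta=V-m-M .$$
The radial equation of [2], which we call channel $k$, is
$$g'=-\tilde A g+(E-\Delta)f,\qquad f'=\tilde A f-(E-\Sigma)g. \tag{1}$$
Let $\alpha=\int_0^rA$, $G=e^{\alpha}g$, $F=e^{-\alpha}f$ and $D=r\,d/dr$. Then
$$DG=-kG+bF,\qquad DF=kF-cG, \tag{2}$$
$$b=r(E-\Delta)e^{2\alpha}=\sum_{j\ge0} b_jr^j,\qquad c=r(E-\Sigma)e^{-2\alpha}=\sum_{j\ge0} c_jr^j. \tag{3}$$
The Coulomb strengths $b_0,c_0$ do not depend on $E$. The other coefficients are affine in $E$, and $b_1$ and $c_1$ have the form $E+\text{const}$.

A *gap* is an open real interval that contains no essential spectrum of the Dirac operator on $[1,\infty)$. For $E$ in a gap there is a solution $\Psi$, unique up to a factor, for which $(g,f)$ is square integrable at infinity [16]. Since $k/r$ is a bounded perturbation on $[1,\infty)$, $\Psi$ can be chosen nonzero and analytic in $(k,E)$ near each real point. We write $W$ for the Wronskian.

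For the rest of this section assume $b_0c_0=0$. Equation (2) has Frobenius solutions $\Phi_\pm=r^{\pm k}u_\pm(r,k)$, where $u_\pm$ are power series in $r$ with
$$u_+(0,k)=(b_0/2k,\;1),\qquad u_-(0,k)=(1,\;c_0/2k).$$
Their Wronskian is $W(\Phi_-,\Phi_+)=1$. The coefficients $(G_j,F_j)$ of $u_+$ satisfy
$$(j+2k)G_j=\sum_i b_iF_{j-i},\qquad jF_j=-\sum_i c_iG_{j-i}. \tag{4}$$
Thus $\Phi_+$ is entire in $(k,E)$ apart from simple poles at $2k=-N$, $N=0,1,\dots$

Let $P_N^+(E)$ be the value of $\sum_i b_iF_{N-i}$ at $2k=-N$. Iterating (4) gives
$$P_N^+=\sum_{h\ge0}\ \sum_{0\le j_1\le\dots\le j_{2h}\le N}\frac{b_{j_1}c_{j_2-j_1}b_{j_3-j_2}\cdots b_{N-j_{2h}}}{\prod_{t=1}^h(N-j_{2t-1})\,j_{2t}}. \tag{5}$$
Terms containing a vanishing $b_0$ or $c_0$ are omitted. The symmetry $(G,F,k,b,c)\to(F,G,-k,-c,-b)$ gives the corresponding polynomial for $\Phi_-$:
$$P_N^-=-P_N^+\big|_{b\leftrightarrow c}. \tag{6}$$
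The residue of $\Phi_\pm$ is a solution that begins at order $r^{N/2}$, so
$$\lim_{k\to\mp N/2}(N\pm2k)\,\Phi_\pm=P_N^\pm(E)\,\Phi_\mp\big|_{k=\mp N/2}. \tag{7}$$
At $k=\mp N/2$, all solutions are free of logarithms exactly when $P_N^\pm(E)=0$.

Put $e_+=(0,1)$ and $e_-=(1,0)$. Each Taylor coefficient of $u_\pm-e_\pm$ is rational in $k$ and vanishes at infinity. Partial fractions and (7) therefore give, order by order in $r$,
$$u_\pm(r,k)=e_\pm+\sum_N\frac{P_N^\pm\, r^N}{N\pm2k}\;u_\mp(r,\mp N/2). \tag{8}$$
The index $N=0$ is included only when $P_0^\pm\ne0$. Since $P_0^+=b_0$ and $P_0^-=-c_0$, this happens for at most one sign.

**Lemma 1.**

(a) *$P_N^\pm$ has degree at most $N$ in $E$. It is not identically zero if $N$ is odd, or if $N\geq1$ and one of $b_0,c_0$ is nonzero.*

(b) *If $b_0=c_0=0$ and $N=2h+2$, there are numbers $x_N>y_N\ge0$, with $y_2=0$, such that*
$$P_N^+=x_N\,b_2\,b_1^hc_1^h+y_N\,c_2\,b_1^{h+1}c_1^{h-1}+(\text{degree}\le N-3). \tag{9}$$
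*In particular, the coefficient of $E^{N-1}$ is $2(x_N-y_N)A(0)$.*

(c) *There is a constant $C$ such that $|P_N^\pm(E)|\le C^N$ for all $N\ge1$ and all complex $|E|\le N$.*

*When $b_0=c_0=0$, parts (a) and (b) also hold for complex fields.*

*Proof.* Regard each term of (5) as a path of $2h+1$ steps with total length $N$.

(a) Only steps of positive length carry $E$. The coefficient of $E^N$ comes from paths with $N$ unit steps. Each contributes a positive multiple of $(b_0+c_0)^{2h+1-N}$. These exponents have the same parity, so there is no cancellation. A nonzero contribution exists in each stated case.

(b) A path with $N-1$ steps has one step of length two, and every other path has at most $N-3$ steps. Let $w_i$ be the reciprocal of the denominator when the long step is the $i$-th. Then $w_{i+1}/w_i=(N-i-1)/(N-i)<1$ for odd $i<N-1$. Hence
$$x_N=w_1+w_3+\dots+w_{N-1}>w_2+\dots+w_{N-2}=y_N.$$
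For the last assertion, note that $b_2=2A(0)E+\text{const}$ and $c_2=-2A(0)E+\text{const}$.

(c) We have $|b_j|,|c_j|\le K^{j+1}N$ for some $K\geq1$. Two consecutive steps have total length at least one. So $h\le N$, and the denominator is at least $(h!)^2$. Each term is then at most
$$K^{3N+1}N^{2h+1}/(h!)^2\le K^{3N+1}Ne^{2N},$$
and there are at most $2^{3N+1}$ terms. ∎

## 3 Consequences of the residue relation: quasi-parity crossings

Let $b_0c_0=0$ and $k\ne0$. An energy in or near a gap is an *even* level ($q=+1$) if the Frobenius solution with exponent $|k|$ is proportional to $\Psi$. It is an *odd* level ($q=-1$) if the solution with exponent $-|k|$ is proportional to $\Psi$. For the toy models this is the convention of [2], and as there, odd states need not be normalizable at the origin.

An even level at $k=k_c$ is *crossed* if it is a limit of odd levels, possibly complex, as $k\to k_c$.

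**Theorem 1.** *Let $k_c\neq0$. Write $P_N=P_N^+$ if $k_c<0$, and $P_N=P_N^-$ if $k_c>0$. If $2|k_c|$ is an integer $N$ and $P_N\not\equiv0$, then every even level in a gap is crossed. The only other limits of odd levels in the gap are the at most $N$ roots of $P_N$. In all other cases no even level is crossed. Moreover:*

1. *The crossing condition holds at every half-odd $k_c$, for all fields.*
2. *It also holds at every nonzero integer if there is a Coulomb term or if $A(0)\ne0$.*
3. *It fails at all nonzero integers if and only if $V$ and $M$ are even in $r$ and $A$ is odd.*

*Proof.* By symmetry take $k_c<0$. If $2k_c\notin\mathbb Z$ or $P_N\equiv0$, both $\Phi_\pm$ are analytic at $k_c$. Their Wronskian is 1, so they cannot both be proportional to $\Psi$.

Otherwise (7) gives
$$(N+2k)\,W(\Phi_+,\Psi)\longrightarrow P_N(E)\,W(\Phi_-,\Psi)$$
locally uniformly in $E$. The limit has isolated zeros, and Hurwitz's theorem proves the main statement.

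Items 1 and 2 follow from Lemma 1. For item 3, the parity condition says that $b$ and $c$ are odd in $r$ for all $E$. When $N$ is even, each path in (5) has a step of even length, so this condition gives $P_N^\pm\equiv0$.

Conversely, suppose $P_N^\pm\equiv0$ for all even $N\ge2$. Then $b_0=c_0=0$ by Lemma 1(a). If the even coefficients below $N$ vanish, then $P_N^+=b_N$ and $P_N^-=-c_N$. Induction finishes the proof. ∎

The oscillator toy of [2] has $A(r)=Br/2$, which is odd, so it has crossings only at half-odd $k$. The Coulomb toy has $A(r)=B\neq0$, so it has crossings whenever $2k$ is a nonzero integer. The two conditions found in [2] therefore differ because of the parity of the field.

## 4 Consequences of persistent crossings between partial waves

### 4.1 Setting and main result

We no longer assume $b_0c_0=0$. We make the following assumptions.

- **(H1)** $\sup\Delta<E_*:=\liminf_{r\to\infty}\Sigma\le+\infty$, and $\Sigma$ grows at most polynomially.
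- **(H2)** $rA$ and $r\Delta'/(E_--\Delta)$ are bounded, for a fixed $E_-\in(\sup\Delta,E_*)$.
- **(H3)** Each channel with large $|k|$ has infinitely many eigenvalues in $I=(E_-,E_*)$.

These cover, for example, the Cornell model (vector Coulomb plus scalar linear) and analytic screened Coulomb fields with an attractive ionic tail. No relation between $V$ and $M$ is assumed.

The interval $I$ is a gap. Indeed, for $\psi=(g,f)$ supported at large $r$, the Dirac operator $H$ satisfies
$$\operatorname{Re}\langle\sigma_3\psi,(H-E)\psi\rangle=\int\big[(\Sigma-E)|g|^2+(E-\Delta)|f|^2\big]dr\ge\text{const}\,\|\psi\|^2 .$$

For $E\in I$ we have $b>0$. By (H2), $\beta=Db/2b$ satisfies $|\beta|\le B$ uniformly. Eliminating $F$ from (2) gives a Sturm–Liouville equation with quadratic form
$$\begin{aligned}Q_{k,E}&=\int\Big[\frac{|(D+k)G|^2}{b}-c|G|^2\Big]\frac{dr}r\\
&=\int\big[|DG|^2+(k^2+2k\beta-bc)|G|^2\big]\frac{dr}{rb}\\
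&=\int\big[|(D+k+\beta)y|^2-bc\,|y|^2\big]\frac{dr}r,\qquad G=\sqrt b\,y .\end{aligned}\tag{10}$$
The first line shows that $Q_{k,E}$ decreases strictly with $E$. Choose $k_0>B$ so large that (H3) applies for $|k|\geq k_0$, and that $k^2-2B|k|-bc\ge1$ at $E=E_-$ for those $k$.

For $|k|>k_0$, Sturm's oscillation theorem, or equivalently the min–max principle in the gap [16,17], gives the following. The levels in $I$ are simple and satisfy $E_0(k)<E_1(k)<\dots\to E_*$. The number $\mathcal N(k,E)$ of levels in $(E_-,E)$ is the number of negative directions of $Q_{k,E}$. In particular, (H3) is automatic if $E_*=\infty$ or $r^2(E_*-\Sigma)\to\infty$.

Each $E_n(k)$ is real analytic, being a simple zero of an analytic Wronskian. The second line of (10) gives
$$E_n(k')>E_n(k)\quad\text{if } k'/k>1,\ \text{ or if }\ |k'|>|k|+2B. \tag{11}$$

**Definition.** There is *persistent crossing with step $p>0$* if, for each $n$ and each sign, the set of $k$ for which $E_n(\pm(k+p))$ is also a level of channel $\pm k$ has an accumulation point in $(k_0,\infty)$.

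For two partial waves, $p=|\kappa_1-\kappa_2|$ and $k$ varies with $a$. The definition asks less than crossing for all large $|a|$, and it does not prescribe which levels are paired.

**Theorem 2.** *Under (H1)–(H3), there is persistent crossing with step $p$ if and only if $A\equiv0$, $V-M$ is constant, and, for some $C>0$, either*
$$V+M=\text{const}-C/r\quad\text{and $p$ is an integer,}$$
*or*
$$V+M=\text{const}+Cr^2\quad\text{and $p$ is an even integer.}$$

Up to additive constants, these are the models Dirac-Coulomb-I and Dirac-oscillator-II of [2].

Sufficiency is the known part. For constant $\Delta$ and $A=0$, the function $g$ solves a radial Schrödinger equation with $\ell=|k+\frac12|-\frac12$. The levels then depend only on $n+\ell$ or $2n+\ell$, respectively. The rest of this section proves necessity.

### 4.2 Continuation through $k=0$

On a compact $k$-interval, only finitely many levels of channel $\pm k$ can meet $E_n(\pm(k+p))$. By analyticity, one of them agrees with it identically:
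$$E_n(\pm(k+p))=E_{\varphi_\pm(n)}(\pm k),\qquad k>k_0. \tag{12}$$
Here $\varphi_\pm$ is strictly increasing, and $\varphi_\pm(n)>n$ by (11). Iterating, $E_n(k)$ is a level of channel $k-jp$ for every integer $j\geq0$ with $k-jp>k_0$.

**The product $b_0c_0$ vanishes.** Suppose it does not. The regular solution in channel $k'$ is then
$$r^\gamma\big[(b_0,\;k'+\gamma)+O(r)\big],\qquad \gamma=(k'^2-b_0c_0)^{1/2}.$$
It is nonzero and analytic in $(k',\gamma,E)$ while $\operatorname{Re}\gamma>-\frac12$. Its Wronskian with $\Psi$, evaluated at $k'=k-jp$ and $E=E_0(k)$, vanishes for large $k$.

Fix $k_1>k_0$, take $j$ large, and continue this identity down to $k=k_1$. If $b_0c_0<0$, then $\gamma$ stays positive along the real axis. If $b_0c_0>0$, pass the two branch points on small semicircles. Between them $\gamma$ is imaginary, and we choose the second semicircle so that $\gamma$ becomes positive again.

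It follows that $E_0(k_1)$ is a level of channel $k_1-jp$ for all large $j$. This contradicts (11). Hence $b_0c_0=0$, and section 2 applies.

**Lemma 2.** *Let $N>2k_0$, $k>k_0$ and $k+N/2\in p\mathbb Z$. Each level of channel $\pm k$ in $I$ is a root of $P_N^\pm$ or a level of channel $\mp N/2$.*

*Proof.* Take the upper sign and write $k=jp-N/2$. The Wronskian $W(\Phi_+,\Psi)$ at the point $(k'-jp,E_n(k'))$ is locally meromorphic in $k'$. It vanishes for large $k'$, so it vanishes identically on $k'>k_0$. Taking the residue at $k'=k$ and using (7) gives $P_N^+\,W(\Phi_-,\Psi)=0$. The other sign is symmetric. ∎

**Lemma 3.** *There is $\delta>0$ such that, for every fixed $E$ and all $N\geq1$,*
$$|P_N^\pm(E)|\le C_E^N\,N^{-\delta N}. \tag{13}$$

*Proof.* We first show that $|E_0(k)|\le C|k|^\theta$ for some $\theta\in(0,1)$. This is trivial if $E_*<\infty$. Otherwise (H1) and (H2) give $|\Sigma|,|\Delta|\le Cr^d$ for $r\ge1$, with some $d>0$. For large $E$, define $R$ by $C(2R)^d=E/2$. Then $bc\ge(RE)^2/4$ on $[R,2R]$. A fixed bump function $y=\chi(r/R)$ makes (10) negative once $RE\ge C'|k|$. This gives $\theta=d/(d+1)$.

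For large $N$, at least $N/3p$ points $k\in(k_0,N/2-2B)$ satisfy $k+N/2\in p\mathbb Z$. By (11), their energies $E_0(\pm k)$ are distinct and lie below every level of channel $\mp N/2$ in $I$. By Lemma 2 they are roots $z_i$ of $P_N^\pm$, and $|z_i|\le CN^\theta$.

Lemma 1(c) and the maximum principle on the disc of radius $N$ now give, for large $N$,
$$|P_N^\pm(E)|\le C^N\prod_i\left|\frac{N(E-z_i)}{N^2-z_iE}\right|\le C^N\big(C_EN^{\theta-1}\big)^{N/3p}.\qquad∎$$

### 4.3 The fields are polynomial

**Reconstruction.** Fix any real $E$. With the index sets of (8), put
$$a_N^\pm=(P_N^\pm)^{1/2}r^{N/2},\qquad K_{NN'}=\frac{a_N^+a_{N'}^-}{N+N'},\qquad \mathcal K=\begin{pmatrix}0&K\\K^T&0\end{pmatrix}.$$
Also put $v_1=(a^+,0)$, $v_2=(0,a^-)$, $\tau=\det(1-\mathcal K)$ and $\mathcal R=(1-\mathcal K)^{-1}$.

By Hilbert's inequality the matrix $1/(N+N')$ has norm at most $\pi$. By (13), $\mathcal K$ is therefore trace class on $\ell^2\oplus\ell^2$ and entire in $\sqrt r$, with $\mathcal K(0)=0$. The singular values of $K$ satisfy
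$$s_j(K)\le\pi\sup_N|a_N^-|\,\sup_{N\ge j-1}|a_N^+|.$$
For a trace-class operator, both $|\tau|$ and $\|\tau\mathcal R\|$ are at most $\prod_j(1+s_j(\mathcal K))$ [18]. For $|r|\geq1$, (13) gives $\sup_N|a_N^\pm|\le\exp(C|r|^{1/\delta})$, and $|a_N^\pm|\le e^{-N}$ for $N\ge C|r|^{1/\delta}$. Hence
$$|\tau|+\|\tau\mathcal R\|\le\exp\big(C|r|^{2/\delta}\big),\qquad |r|\ge1. \tag{14}$$

Let $\xi_N^\pm=a_N^\pm u_\mp(r,\mp N/2)$. Evaluating (8) at half-integer $k$ shows that the $i$-th spinor component of $\xi=(\xi^+,\xi^-)$ solves $(1-\mathcal K)\xi^{(i)}=v_i$. This system has a unique formal power series solution in $\sqrt r$, so $\xi^{(i)}=\mathcal Rv_i$. Thus (8) continues $u_\pm(r,k)$ meromorphically to the whole $r$-plane whenever $2k\notin\mathbb Z$.

Insert (8) into (2) and compare the leading terms as $k\to\infty$. This gives
$$b=v_1^T\mathcal Rv_1,\qquad c=-v_2^T\mathcal Rv_2,\qquad D(v_1^T\mathcal Rv_2)=-bc. \tag{15}$$
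Since $D\mathcal K=\frac12(v_1v_2^T+v_2v_1^T)$, we have $D\log\tau=-v_1^T\mathcal Rv_2$, which is a series in $r$. So $\tau$ is entire in $r$, and
$$D^2\log\tau=bc=r^2(E-V)^2-r^2(m+M)^2. \tag{16}$$
The functions $b$ and $c$ are affine in $E$, with slopes $re^{\pm2\alpha}$. Using two values of $E$ in (15), we see that $e^{\pm2\alpha}$, $V$ and $M$ are meromorphic in the plane. Consequently $A$ has at most simple poles, with residues in $\frac12\mathbb Z$.

**The determinant has no zeros.** Fix $r_0\ne0$, and let $n_0(E)\geq0$ be the order of $\tau$ at $r_0$. With $t=\log(r/r_0)$, the left side of (16) is $-n_0(E)/t^2+O(1)$. The singular part of the right side is affine in $E$. So the integer $n_0(E)$ is constant, and $V$ is regular at $r_0$.

Suppose $n_0>0$. Then $r(m+M)=\mu/t+O(t)$ with $\mu=\pm\sqrt{n_0}$. In the variable $z=r-r_0$,
$$m+M=\frac\mu z-\frac{\mu}{2r_0}+O(z),\qquad \tilde A=\frac\eta z+\frac k{r_0}+A_0+O(z),$$
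where $2\eta\in\mathbb Z$ and $A_0$ is a constant.

A constant real rotation of $(g,f)$ preserves the form of (1). It leaves $V$ fixed and rotates the vector $(\tilde A,m+M)$. Choose it so that the residue $(\eta,\mu)$ becomes $(-\lambda,0)$, where $\lambda=(\eta^2+\mu^2)^{1/2}>0$. We obtain an equation of the form (1) in $z$, with angular parameter $-\lambda$ and fields regular at $z=0$. The value of its field $A$ at $z=0$ is
$$-\frac1\lambda\Big[\eta\Big(\frac k{r_0}+A_0\Big)-\frac{\mu^2}{2r_0}\Big]. \tag{17}$$

For $2k\notin\mathbb Z$ and every real $E$, all solutions are $z^\eta$ times meromorphic functions, because $u_\pm$ are meromorphic. So $2\lambda$ is an integer $N$ and no logarithms occur. Hence the polynomial $P_N^+$ of the new equation vanishes identically. By Lemma 1(a,b), $N$ is even and (17) vanishes for all these $k$. This forces $\eta=0$ and then $\mu=0$, a contradiction.

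**Polynomial form.** By (14) and Hadamard's theorem, $\log\tau$ is a polynomial. By (15), $e^{2\alpha}$ and $e^{-2\alpha}$ are entire of finite order, so $\alpha$ is a polynomial. Since $rA$ is bounded on the real half-line, $A\equiv0$.

Now $rV$ and $r(m+M)$ are entire. By (16), $r^2V$ and $r^2(m+M)^2$ are polynomials. Therefore **$r\Sigma$ and $r\Delta$ are polynomials**. These conclusions, obtained near the origin, hold on all of $(0,\infty)$ by analyticity.

### 4.4 Counting levels: the Dirac-Coulomb case

Let $E\uparrow E_*$ and rescale $r=R\rho$, with $R$ chosen as follows.

- If $E_*<\infty$, then $\Sigma=E_*-c_0/r$. Here $c_0>0$, since otherwise (10) is positive. Take $R=c_0/(E_*-E)$.
- If $E_*=\infty$, then $\Sigma\sim\Sigma_sr^s$ with $s\ge1$ and $\Sigma_s>0$. Take $R=(E/\Sigma_s)^{1/s}$.

Let $d$ be the degree of $\Delta$, with $d=0$ if $\Delta$ is bounded at infinity. If $d>0$, its leading coefficient is negative by (H1). There is $L=L(E)\to\infty$ such that, locally uniformly on $[0,\infty)$,
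$$bc/L^2\longrightarrow Z(\rho)=Z_0\,\rho^{\,l}(1-\rho^s)(1+\epsilon\rho^s),\qquad \max Z=1. \tag{18}$$
The parameters are as follows.

| Case | $l$ | $\epsilon$ |
|---|---|---|
| $E_*<\infty$ (put $s=1$) | $d+1$ | $0$ |
| $E_*=\infty$, $d<s$ | $2$ | $0$ |
| $E_*=\infty$, $d=s$ | $2$ | $>0$ |
| $E_*=\infty$, $d>s$ | $d+2$ | $0$ |

Also $bc<0$ for $\rho\ge2$ once $E$ is close enough to $E_*$, and $\beta$ is bounded. Dirichlet–Neumann bracketing in $\log\rho$, applied to the last line of (10), gives the Weyl law
$$\frac{\mathcal N(\pm xL,E)}L\longrightarrow J(x)=\frac1\pi\int\big(Z-x^2\big)_+^{1/2}\,\frac{d\rho}\rho,\qquad 0<x<1. \tag{19}$$

For either sign, the integers $\nu_n=\varphi_\pm(n)-n\ge1$ are nondecreasing. Let $\nu\le\infty$ be their limit. If $\mathcal N(\pm(k+p),E)=n\ge1$, then (12) gives
$$\nu_{n-1}\le\mathcal N(\pm k,E)-\mathcal N(\pm(k+p),E)\le\nu_n. \tag{20}$$
Sum this in steps of $p$ from $xL$ to $x'L$ and use (19). The result is $J(x)-J(x')=\nu(x'-x)/p$. So $\nu$ is finite and the same for both signs, and
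$$J(x)=(1-x)/\sigma,\qquad \sigma=p/\nu .$$

Let $w(z)$ be the length, in $\log\rho$, of the set $\{Z>z\}$. Then
$$2\pi J(x)=\int_{x^2}^1w(z)(z-x^2)^{-1/2}dz,$$
and Abel inversion recovers $w$ from $J$. The function $4\rho^\sigma(1-\rho^\sigma)$ also has $J(x)=(1-x)/\sigma$, so it has the same $w$ as $Z$. Letting $z\to0$ gives
$$l^{-1}\log(Z_0/z)=\sigma^{-1}\log(4/z)+o(1).$$
Hence $l=\sigma$ and $Z_0=4$, that is,
$$\max_{0<\rho<1}\ \rho^\sigma(1-\rho^s)(1+\epsilon\rho^s)=\tfrac14 .$$
The maximum of $\rho^\sigma(1-\rho^s)$ increases strictly with $s$ and equals $\frac14$ at $s=\sigma$. So $s=l$ if $\epsilon=0$, and $s<l$ if $\epsilon>0$.

In the first row of the table this gives $d=0$ and $p=\nu$. Since $c_0\neq0$, we have $b_0=0$, so $\Delta$ is constant. This is the Coulomb case of Theorem 2.

The last row is impossible. The two middle rows give
$$p=2\nu,\qquad \deg\Sigma\le2,\qquad \deg\Delta\le1. \tag{21}$$

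### 4.5 Removing the odd terms: the Dirac-oscillator case

Assume (21). We claim that $P_N^\pm\equiv0$ for all large even $N$. By symmetry it suffices to treat $P_N^+$.

Take a large negative half-odd number $k_1$ and an integer $j$ with $k_1+jp>k_0$. Call $k=-N/2\in[k_1,k_1+p]$ *matched* if $P_N^+\not\equiv0$. For such $k$, Lemma 2 shows that all but finitely many levels of channel $k+jp$ are levels of channel $k$.

The difference $\mathcal N(k,E)-\mathcal N(k+jp,E)$ is bounded above. To see this, choose $k'\in(k_0,k_0+p]$ congruent to $k$ modulo $p$. Then $\mathcal N(k,E)\le\mathcal N(k',E)$ by (11), and (20) compares $k'$ with $k+jp$.

The shift in level index between the two channels is therefore bounded and eventually nondecreasing. So there is an integer $i(k)$ with
$$E_n(k+jp)=E_{n+i(k)}(k)\qquad\text{for all large }n.$$
If $k<k'$ are both matched, (11) gives
$$E_{n+i(k')}(k')=E_n(k'+jp)>E_n(k+jp)=E_{n+i(k)}(k)>E_{n+i(k)}(k').$$
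Thus $i$ is strictly increasing on matched points.

By Lemma 1(a), the $p+1$ half-odd points $k_1,k_1+1,\dots,k_1+p$ are matched. Applying (12) once for each sign gives, for large $n$,
$$E_n(k_1+p+jp)=E_{n+\nu+i(k_1)}(k_1)=E_{n+2\nu+i(k_1)}(k_1+p).$$
Hence $i(k_1+p)-i(k_1)=2\nu=p$. The half-odd points use every available value of $i$, so no integer point is matched. This proves the claim.

Lemma 1(a) now gives $b_0=c_0=0$. Since $A=0$, the coefficients $b_2,c_2$ do not depend on $E$. The coefficients of $E^{N-2}$ in $P_N^\pm$, read from (9) and (6), give
$$x_Nb_2+y_Nc_2=0,\qquad y_Nb_2+x_Nc_2=0.$$
Because $x_N>y_N\ge0$, we get $b_2=c_2=0$. Thus neither $\Sigma$ nor $\Delta$ has a term in $1/r$ or in $r$. By (21), $\Delta$ is constant and $\Sigma=\text{const}+Cr^2$. Here $C>0$ because $E_*=\infty$, and $p=2\nu$ is even. Theorem 2 is proved. ∎

The antiparticle and pseudospin versions follow from two symmetries of (1). They send $(g,f,k,A,\Sigma,\Delta,E)$ to
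$$(f,g,-k,-A,-\Delta,-\Sigma,-E)\qquad\text{and}\qquad(f,-g,-k,-A,\Delta,\Sigma,E).$$

## 5 Consequences of supersymmetry: $V=M=0$

In the remaining model of [2], binding comes from an unbounded magnetic field, which (H2) excludes. In this setting one level suffices.

**Theorem 3.** *Let $V=M=0$, $m\geq0$, $A\ge0$ and $A(r)\to\infty$ as $r\to\infty$. Fix $p>0$. The lowest levels above $m$ in channels $k$ and $k-p$ coincide on a set with an accumulation point in $k<0$ if and only if $A=\omega r$ for some $\omega>0$.*

*Proof.* For $A=\omega r$ and $k<0$, the levels are $E^2=m^2+4\omega n$ [2], which proves sufficiency.

For the converse, the whole real axis is a gap, because $\operatorname{Re}\langle\sigma_1\psi,H\psi\rangle=\int\tilde A|\psi|^2$ and $\tilde A\to\infty$. The lower component solves $h_kf=(E^2-m^2)f$, where
$$h_k=(\tilde A+\partial_r)(\tilde A-\partial_r)=-\partial_r^2+\frac{k(k-1)}{r^2}+\frac{2kA}r+A^2+A'$$
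with the Friedrichs boundary condition. Let $\varepsilon(k)>0$ be its ground-state energy, and $f$ its normalized ground state. For $k<\frac12$, $\varepsilon$ is analytic, and $f\sim r^{1-k}$ corresponds to $\Phi_-$. The hypothesis and analyticity make $\varepsilon$ periodic on $k<\frac12$.

We show that $\varepsilon$ is constant. The variational principle gives $\varepsilon''(k)\le2\int f^2/r^2$. Take a compactly supported cutoff $0\le\chi\le1$ equal to 1 on $[0,R]$, and put $X=\int\chi f^2/r^2$. Integration by parts gives
$$\big\langle\chi f/r,\,(\tilde A-\partial_r)f\big\rangle=\big(k-\tfrac12\big)X+\int\big(\chi A+\tfrac12\chi'\big)\frac{f^2}r .$$
The left side is at most $\sqrt{\varepsilon X}$ in modulus, and $\varepsilon$ is bounded. So $(\frac12-k)X\le C_R(1+\sqrt X)$, and $X\to0$ as $k\to-\infty$. Since $\int f^2/r^2\le X+R^{-2}$ for every $R$, periodicity gives $\varepsilon''\le0$. A concave periodic function is constant.

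At $E=(m^2+\varepsilon)^{1/2}$ we now have $W(\Phi_-,\Psi)=0$ for $k<\frac12$, and hence identically in $k$. For $N\ge2$, the assumption $A\ge0$ gives $h_{N/2}>h_{1/4}$, so $E$ is not a level of channel $N/2$. By (7), $P_N^-(E)=0$ for all $N\ge2$. Also $P_0^-=0$. Equation (8) reduces to
$$u_-=\Big(1+\frac{Y_1(r)}{1-2k},\ \frac{Y_2(r)}{1-2k}\Big),$$
with $Y_1,Y_2$ independent of $k$. Substitution in (2) gives
$$Y_2=-c,\qquad (D-1)c=cY_1,\qquad DY_1=-bc=-\varepsilon r^2.$$
Since $c=r(E-m)e^{-2\alpha}$, the middle relation says $Y_1=-2rA$. The last then gives $A=\varepsilon r/4$. ∎

The final step resembles the termination of a Laplace chain for magnetic Schrödinger operators [19].

## 6 Conclusion

The two kinds of crossing reported in [2] have different origins. Quasi-parity crossings are governed by the polynomials $P_N^\pm$, which depend only on the fields at $r=0$. They require neither solvability nor supersymmetry.

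Persistent crossings between partial waves determine the fields. Under (H1)–(H3) they force equal mixing together with a Coulomb or harmonic potential. In the confining supersymmetric setting they force the Dirac oscillator.

The proofs use analytic fields with at most Coulomb singularities, and they use the freedom to vary $a$. They do not classify degeneracies that occur at a single value of $a$, such as the $\pm\kappa$ degeneracy of hydrogen. Nor do they cover the energy-dependent field $A$ used in [2] to reach the Klein–Gordon equation.
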